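\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Compact surfaces with parallel mean curvature vector]{Compact surfaces with parallel mean curvature vector in $\s^2\times\s^2$ and $\h^2\times\h^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact surface with non-null parallel mean curvature vector in $\s^2\times\s^2$ or $\h^2\times\h^2$ is shown to have vanishing extrinsic normal curvature. Hence it lies in a totally geodesic hypersurface, or it is one of the invariant tori of Torralbo and Urbano. It is also proved that a compact surface of non-zero constant mean curvature and genus different from one in $\s^2\times\r$ or $\h^2\times\r$ is determined by its metric and its mean curvature.
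\end{abstract}

\maketitle

\section{Introduction}

Surfaces with non-null parallel mean curvature vector (PMC-surfaces) play in codimension two the role of surfaces with constant mean curvature (CMC-surfaces). In the complex projective and hyperbolic planes, Kenmotsu \cite{K} proved that PMC-tori are flat and totally real. The survey \cite{MTV} covers other four-manifolds.

Torralbo and Urbano \cite{TU} studied PMC-surfaces of $\s^2\times\s^2$ and $\h^2\times\h^2$. They showed that these correspond to pairs of isometric CMC-surfaces of $\s^2\times\r$ or $\h^2\times\r$. Their main theorem classifies those whose extrinsic normal curvature $\bar K^\perp$ vanishes, and they proved that spheres satisfy this condition. Stas and Van der Veken \cite{SV} obtained analogous results in $\s^2\times\h^2$. The condition is not automatic: Daniel, Domingos and Vit\'orio \cite{DDV} classified the PMC-surfaces of constant Gauss curvature and found non-compact examples in $\h^2\times\h^2$ with $\bar K^\perp\not\equiv0$. Related rigidity problems were treated in \cite{GMM}, for surfaces with the same principal curvatures, and in \cite{D2}, for minimal surfaces. As far as we know, compact PMC-surfaces of positive genus have not been classified, even in genus one.

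In this paper we remove the hypothesis $\bar K^\perp=0$ for compact surfaces of every genus and every non-zero mean curvature (Theorem~\ref{t:pmc}). This follows from a rigidity theorem for pairs of CMC-surfaces (Theorem~\ref{t:data}).

In section 2 we attach to a CMC-surface two solutions of the sinh-Gordon equation. That equation is known to govern minimal surfaces of $\s^2\times\s^2$ \cite{TU2} and CMC-surfaces of the Heisenberg group \cite{B}. In section 3 we regard $z$ and $\bar z$ as independent variables and extend the solutions meromorphically, by the Grassmannian method of \cite{SW,DPW}. In section 4 we use compactness to produce poles. In section 5 we compare two surfaces along a common pole, using expansions of the kind introduced in \cite{WTC}. The condition of being isometric turns there into a linear system with constant coefficients. Section 6 contains the main results.

Compactness is essential to the proof. We do not decide whether $\s^2\times\s^2$ contains non-compact PMC-surfaces with $\bar K^\perp\not\equiv0$.

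\section{Preliminaries}

Let $M^2(\epsilon)$ be $\s^2$ if $\epsilon=1$ and $\h^2$ if $\epsilon=-1$. Throughout, $\Sigma$ is a compact connected oriented surface with metric $4W|dz|^2$ and Gauss curvature $K$. We fix $H>0$ and put $n=1+4\epsilon H^2$. Results of \cite{TU} are numbered as in its arXiv version of July 2008.

Consider an isometric immersion of the universal cover of $\Sigma$ in $M^2(\epsilon)\times\r$ with constant mean curvature $H$. Up to congruence it is determined by its angle function $\nu$, the differential $dh$ of its height, and the $(2,0)$-part $p\,dz^2$ of its second fundamental form \cite{D1}. When these descend to $\Sigma$ we call them \emph{$H$-data on $\Sigma$}. They are real analytic. Changing the sign of both $\nu$ and $h$ gives the data of a congruent immersion.

By \cite[Theorem 1]{TU} and its proof, a PMC-immersion $\Phi:\Sigma\to M^2(\epsilon)\times M^2(\epsilon)$ whose mean curvature vector has length $H$ gives two sets of $H$-data. Their angle functions $\nu,\nu^*$ are the K\"ahler functions of $\Phi$, and
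\[
\bar K^\perp=\tfrac{\epsilon}{2}(\nu^2-\nu^{*2}).
\]
The two CMC-immersions are congruent if and only if $\Phi$ factorizes through a totally geodesic $M^2(\epsilon)\times\r$.

For any $H$-data, the Abresch--Rosenberg differential $\Theta\,dz^2=(2Hp-\epsilon h_z^2)dz^2$ is holomorphic. We use the following formulae from \cite[sections 3, 4 and 6]{TU}:
\begin{equation}\label{e:data}
\begin{gathered}
h_{z\bar z}=2HW\nu,\qquad h_zh_{\bar z}=W(1-\nu^2),\qquad h_{zz}=(\log W)_zh_z+p\nu,\\
-4\epsilon H\nu_z=(n-\nu^2)h_z+\epsilon\Theta h_{\bar z}/W,
\end{gathered}
\end{equation}
\begin{equation}\label{e:nu}
\begin{gathered}
\Delta\nu=\nu\bigl(2K-\epsilon(n+\nu^2)\bigr),\\
|\nabla\nu|^2=(n-\nu^2)\Bigl(\frac{\epsilon(n+3\nu^2)}4-K\Bigr)-\frac{\epsilon|\Theta|^2}{4W^2},
\end{gathered}
\end{equation}
\begin{equation}\label{e:int}
\begin{gathered}
\int_\Sigma\nu=0,\qquad \int_\Sigma\bigl(K(1-3\nu^2)+2\epsilon\nu^4\bigr)=0,\\
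16H^2\int_\Sigma K=\int_\Sigma(n-\nu^2)^2\quad\text{if }\Theta\equiv0.
\end{gathered}
\end{equation}

\emph{From here to the end of section 5, $\Sigma$ has positive genus and $\Theta\not\equiv0$.} Write $\Sigma=D/\Gamma$, where $D$ is $\c$ or the unit disc. Fix square roots $\sqrt n$ and $\sqrt{-\epsilon}$, and put
\[
\omega=\tfrac12\sqrt{-\epsilon W},\quad a=\omega(\sqrt n+\nu),\quad b=\omega(\sqrt n-\nu),\quad P=ab,\quad q=\Theta/4 .
\]
Replace $z,\bar z$ by independent variables $x,y$. All our functions are then holomorphic near the \emph{diagonal} $\{y=\bar x\}$ of $D\times D$. We write
\[
\tilde q(y)=\overline{q(\bar y)},\qquad \varrho=q(x)\tilde q(y),\qquad \mathcal B(f)=ff_{xy}-f_xf_y .
\]
A \emph{line} is a set $\{x=\text{const}\}$ or $\{y=\text{const}\}$.

\begin{lemma}\label{l:sg}
Both $a$ and $b$ solve
\begin{equation}\label{e:S}
\mathcal B(a)=a^4-\varrho,
\end{equation}
and neither vanishes identically on a line. If $n\ne0$, let $(\alpha,\beta)=\frac{\epsilon\sqrt n}{2H}(h_x,h_y)$ and $k=1+\frac{\epsilon}{2H^2}$. Then $k\neq\pm1$ and
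\begin{equation}\label{e:B}
\begin{aligned}
a_xb-ab_x&=-P\alpha+q\beta,&\qquad \alpha_y&=\beta_x=b^2-a^2,\\
a_yb-ab_y&=-P\beta+\tilde q\alpha,& \alpha\beta&=a^2+b^2-2kP.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{e:nu},
\[
\Delta\log(\sqrt n\pm\nu)=K-\frac\epsilon4(\sqrt n\pm\nu)^2+\frac{\epsilon|\Theta|^2}{4W^2(\sqrt n\pm\nu)^2}.
\]
Since $W\Delta=\partial_x\partial_y$ and $(\log\omega)_{xy}=-WK$, this says $(\log a)_{xy}=a^2-\varrho/a^2$, and likewise for $b$. Equations \eqref{e:B} restate \eqref{e:data}.

Suppose $\nu=\pm\sqrt n$ on a line $x=x_0$. The conjugate of the last equation of \eqref{e:data} gives $h_x=0$ on it. The first two then give both $\nu=0$ and $\nu^2=1$, which is absurd. Lines $y=y_0$ are symmetric.
\end{proof}

These equations keep their form under independent changes of $x$ and $y$, provided $a,b$ transform as $(dx\,dy)^{1/2}$ and $\alpha,\beta,q,\tilde q$ as $dx,dy,dx^2,dy^2$. Changing the sign of $\nu$ and $h$ exchanges $a$ and $b$.

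\section{Meromorphic extension}

Let $a$ be a meromorphic solution of \eqref{e:S} whose divisor contains no piece of a line. Near a generic point of a component $Z$ of the divisor, we can change $x$ and $y$ separately so that $Z=\{x+y=0\}$. We call such coordinates \emph{adapted} and set $t=x+y$, $\tau=x-y$, so that $\partial_x\partial_y=\partial_t^2-\partial_\tau^2$. A prime on a function of $\tau$ denotes $d/d\tau$.

Write $\varrho=\sum R_i(\tau)t^i$. If $Z$ is a pole, the equation $(\log a)_{xy}=a^2-\varrho/a^2$ gives, up to sign,
\begin{equation}\label{e:pole}
\begin{gathered}
a=t^{-1}+A_1t+A_3t^3+A_4t^4+\cdots,\\
10A_3=A_1''+7A_1^2-R_0,\qquad 18A_4=-R_1 .
\end{gathered}
\end{equation}
In the recursion, the coefficient of $t^j$ in $\log(ta)$ is multiplied by $(j-2)(j+1)$. So $A_1$ and $\varrho$ determine the whole series.

In a coordinate $x$ with $q=1$, differentiating \eqref{e:S} gives
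\begin{equation}\label{e:U}
(a_{xx}/a)_y=2(a^2)_x,\qquad \bigl(a\,(1/a)_{xx}\bigr)_y=2(\varrho/a^2)_x .
\end{equation}

\begin{lemma}\label{l:F}
Let $a$ be as above on a simply connected domain. For $\zeta\in\c^*$ the system
\begin{equation}\label{e:lax}
F^{-1}dF=\begin{pmatrix}a_x/a&a/\zeta\\ q/a&0\end{pmatrix}dx+\begin{pmatrix}0&\tilde q/a\\ \zeta a&a_y/a\end{pmatrix}dy
\end{equation}
has a meromorphic solution $F$, holomorphic in $\zeta$. Off the divisor of $a$ it is holomorphic and invertible. If $(\psi,\chi)$ is a row of $F$, then $\phi=\chi/a$ satisfies
\begin{equation}\label{e:hill}
\phi_{xx}=\bigl(a\,(1/a)_{xx}+q/\zeta\bigr)\phi .
\end{equation}
\end{lemma}

\begin{proof}
The integrability condition is \eqref{e:S}, and eliminating $\psi$ gives \eqref{e:hill}. Near a generic point of the divisor take $q=1$. Eliminating $\chi$ then gives $\psi_{xx}=(a_{xx}/a+1/\zeta)\psi$.

By \eqref{e:U}, this equation is regular at a zero of $a$, and \eqref{e:hill} is regular at a pole. So $F$ is single valued and meromorphic near the generic points of the divisor. Loops around such points normally generate the fundamental group of the complement. The remaining points have codimension two, so $F$ extends across them.
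\end{proof}

\begin{proposition}\label{p:ext}
The functions $a$, $b$ and $\omega$ extend meromorphically to $D\times D$, and the divisors of $a$ and $b$ contain no line. The functions $h_x,h_y$ also extend if $n=0$, or if $n\neq0$ and $P^2\not\equiv\varrho$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:F} on a simply connected neighborhood of the diagonal, with $F=\mathrm{Id}$ at a base point. Let $F$ act by multiplication on $\mathcal H=L^2(\{|\zeta|=1\},\c^2)$. Let $\pi_+$ and $\pi_-$ be the projections onto the spaces $\mathcal H_+$ and $\mathcal H_-$ spanned by the non-negative and the negative powers of $\zeta$.

The $dy$-part of \eqref{e:lax} preserves $\mathcal H_+$, and the $dx$-part preserves $\mathcal H_-$. So, for $(x,y)$ near the diagonal and off the divisor, $V(x)=F(x,y)\mathcal H_+$ does not depend on $y$, and $\tilde V(y)=F(x,y)\mathcal H_-$ does not depend on $x$. As the divisor contains no line, $V$ and $\tilde V$ are defined on all of $D$.

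Near any $(x_0,y_0)\in D\times D$, take generic $y_1$ close to $\bar x_0$ and $x_1$ close to $\bar y_0$. Then
\[
\mathcal A(x,y)=F(x,y_1)\pi_++F(x_1,y)\pi_-
\]
is a holomorphic family of singular integral operators with continuous invertible coefficients. They are Fredholm, of index zero because $\det F$ does not depend on $\zeta$. The operator $\mathcal A$ is invertible exactly when $\mathcal H=V(x)\oplus\tilde V(y)$, which holds near generic points of the diagonal. By the analytic Fredholm theorem, the projection $\Pi=\mathcal A\pi_+\mathcal A^{-1}$ onto $V(x)$ along $\tilde V(y)$ is meromorphic on $D\times D$.

Let $T=\Pi_x\Pi_y$. Near the diagonal $\Pi=F\pi_+F^{-1}$. There \eqref{e:lax} shows that $F^{-1}TF$ is $-a^2$ times the projection onto $\c\,\zeta^{-1}(1,0)^{\mathsf T}$. Hence $T\ne0$ and $T^2=-a^2T$. A quotient of matrix coefficients of $T^2$ and $T$ therefore extends $a^2$ meromorphically.

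Every line meets the diagonal, so by Lemma~\ref{l:sg} no line lies in the divisor of $a^2$. Along any other component, $(\log a^2)_{xy}=2a^2-2\varrho/a^2$ forces $a^2$ to have order $\pm2$. Since $D\times D$ is simply connected, $a$ is meromorphic. The same holds for $b$.

If $n\ne0$, then $2\sqrt n\,\omega=a+b$. The two equations on the left of \eqref{e:B} form a linear system for $\alpha,\beta$ with determinant $P^2-\varrho$.

If $n=0$, then $\epsilon=-1$ and $2H=1$. By \eqref{e:data}, the matrix
\[
X=\frac1a\begin{pmatrix}2\omega&h_y\\-h_x&-2\omega\end{pmatrix}
\]
satisfies $dX=[X,F^{-1}dF]$ for $\zeta=1$. So $X=F^{-1}X_0F$ with $X_0$ constant. This is meromorphic by Lemma~\ref{l:F}, now applied on $D\times D$.
\end{proof}

The following continuation lemma will be used twice. It also holds with the roles of $x$ and $y$ exchanged.

\begin{lemma}\label{l:cont}
Let $\xi$ be a $D$-valued holomorphic germ, continued along a polygonal path up to, but not including, its endpoint $v_*$. If the coefficient of $\xi^*(q\,dx^2)$ stays bounded, then $\xi$ has a limit $x_*\in D$.

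Suppose moreover that, for some $y_1$ with $(x_*,y_1)$ off the divisor of $a$, the function $a(\xi(v),y_1)^2\,d\xi/dv$ extends holomorphically to $v_*$ with non-zero value. Then $\xi$ extends to $v_*$ as a local biholomorphism. The same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
The singular flat metric $|q||dx|^2$ is complete on $D$, and the image path has finite length. This gives $x_*$. A primitive of $a(x,y_1)^2dx$ is a local coordinate at $x_*$, and its composition with $\xi$ extends to a local coordinate at $v_*$.
\end{proof}

\section{Existence of poles}

We let $(\gamma,\gamma')\in\Gamma\times\Gamma$ act by $(x,y)\mapsto(\gamma x,\overline{\gamma'\bar y})$. This action preserves equation \eqref{e:S}, and the elements $(\gamma,\gamma)$ preserve $a^2dx\,dy$.

\begin{proposition}\label{p:nopole}
If $a$ has no poles, then $a^4\equiv\varrho$. If $\Sigma$ is a torus and $P$ has no poles, then $P$ is constant.
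\end{proposition}

\begin{proof}
We claim that the holomorphic solutions of \eqref{e:S} on a fixed bidisc are locally uniformly bounded. Otherwise the usual doubling argument gives solutions $a_i$, points $p_i$ in a compact subset, and numbers $r_i=|a_i(p_i)|\to\infty$ and $L_i\to\infty$, such that $|a_i|\le2r_i$ within distance $L_i/r_i$ of $p_i$. The functions $a_i(p_i+\cdot/r_i)/r_i$ subconverge to a bounded entire function, hence to a constant of modulus one. The limit must solve \eqref{e:S} with $\varrho=0$, a contradiction.

The same bound holds for holomorphic products $P=ab$ of two meromorphic solutions. Indeed, \eqref{e:S} gives
\[
\mathcal B(P)=(a^2+b^2)(P^2-\varrho).
\]
After rescaling with $r_i=|P_i(p_i)|^{1/2}$, the function $P$ tends to a non-zero constant and $\varrho$ tends to $0$. So $a^2+b^2\to0$, and $a$ subconverges to a non-zero constant. This is the same contradiction.

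On a torus $\varrho$ is constant, and these bounds apply to all translates. Both assertions then follow from Liouville's theorem.

Now let $D$ be the disc and $a$ holomorphic. Restrict $x$ to a small disc with a coordinate in which $q=1$. By \eqref{e:U}, $U=a_{xx}/a$ is holomorphic. The translates of $a$ by the elements $(1,\gamma)$ form a normal family. A limit $a_\infty$ solves \eqref{e:S}, so it does not vanish identically on any line $x=x_0$. By \eqref{e:U}, the corresponding translates of $U(x_0,\cdot)$ converge locally uniformly to $U_\infty(x_0,\cdot)$. Since $\Gamma$ is cocompact, $U(x_0,\cdot)$ is bounded on $D$.

By Fatou's theorem, at almost every point of $\partial D$ the function $U(x_0,\cdot)$ has a non-tangential limit for all $x_0$ in a countable dense set. Take translates along the radius to such a point. Then $U_\infty$ does not depend on $y$. So $(a_\infty^2)_x=0$ by \eqref{e:U}, and hence $U_\infty=0$.

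Thus the bounded functions $U(x_0,\cdot)$ have boundary value zero almost everywhere, and $U\equiv0$. Then $a_x=0$ by \eqref{e:U}, and \eqref{e:S} gives $a^4=\varrho$.
\end{proof}

In higher genus we must also exclude one special kind of pole. The tool is a WKB estimate through zeros of arbitrary order. Finer asymptotics of this type can be found in \cite{A,LTW}.

\begin{lemma}\label{l:wkb}
Let $x_1\ne x_2$ be points of $D$ where $q\ne0$. Let $U$ be holomorphic near the geodesic of $|q||dx|^2$ joining them. For some $\lambda\in\c^*$, the non-zero solutions of $\phi_{xx}=(U+\lambda q)\phi$ that vanish at $x_1$ do not vanish at $x_2$.
\end{lemma}

\begin{proof}
The geodesic consists of finitely many straight segments. They meet at zeros of $q$, with angles at least $\pi$ on both sides \cite{S}. Fix $\arg\lambda$ so that $\sqrt{\lambda q}\,dx$ is not imaginary on any segment, and let $|\lambda|\to\infty$.

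On each segment put $v=\int\sqrt{\lambda q}\,dx$, choosing the sign so that $dv=e^{i\vartheta}|dv|$ with $\cos\vartheta\ge2\delta>0$. Let $\Psi=q^{1/4}\phi$ and $r=\Psi_v/\Psi$. Then
\[
r_v=1+E-r^2,\qquad |E|\le C/d^2,
\]
where $d$ is the smaller of $|\lambda|^{1/2}$ and the $v$-distance to the zeros on the geodesic. When $|r-1|=\delta$, the derivative of $|r-1|$ along the segment is at most $|E|-3\delta^2$. So there is an $L$ such that the inequality
\begin{equation}\label{e:cone}
|r-1|\le\delta
\end{equation}
is preserved while $d\ge L$. Where it holds, $|\Psi|$ grows exponentially. Near $x_1$ the normalized $\Psi$ converges to $\sinh v$, so \eqref{e:cone} holds from a bounded $v$-distance of $x_1$ onwards.

Suppose \eqref{e:cone} holds on the segment arriving at a zero of order $m$. Magnify about the zero by $|\lambda|^{1/(m+2)}$ and normalize $\phi$. After a linear change of variable, a subsequence converges to a non-zero solution of $\phi_{xx}=x^m\phi$ that decays along the incoming ray.

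This model equation has $m+2$ Stokes sectors, each of flat angle $\pi$. So the incoming and outgoing rays lie in different sectors. The solution $\phi_0$ that decays on the positive axis is monotone and convex up to a constant factor, so $\phi_0(0)\,\phi_{0,x}(0)\ne0$. The solutions decaying in the various sectors are $\phi_0(e^{2\pi ij/(m+2)}x)$, and they are therefore pairwise independent.

Hence the limit grows along the outgoing ray, where $r\to1$, and \eqref{e:cone} is recovered on the next segment. By induction it holds at $x_2$ for some large $\lambda$. In particular $\phi(x_2)\ne0$.
\end{proof}

\begin{proposition}\label{p:straight}
If $\Sigma$ has genus at least two, there is no polar curve of $a$ along which $q(x)dx^2=\tilde q(y)dy^2$.
\end{proposition}

\begin{proof}
Suppose there is one, given locally by $y=\varphi(x)$. We can choose adapted coordinates with $q=\tilde q=1$. Then $-a(-t,\tau)$ solves \eqref{e:S} and has the same coefficient $A_1$ as $a$, so the two are equal. In the original coordinates, this says that
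\[
R(x,y)=(\varphi^{-1}(y),\varphi(x))
\]
preserves the density $a^2dx\,dy$.

Fix a generic $y$ in this identity and use $\varphi^*(\tilde q\,dy^2)=q\,dx^2$. Lemma~\ref{l:cont} continues $\varphi$ along every path of $D$, and likewise $\varphi^{-1}$. So $\varphi$ is an automorphism of $D$.

The map $\iota=\bar\varphi$ is an anti-holomorphic isometry of the hyperbolic disc. It has no fixed point, because $a$ has no pole on the diagonal. Hence $\iota^2\ne\mathrm{Id}$. The hyperbolic isometries preserving $|q||dx|^2$ permute the zeros of $q$, so they form a discrete group. This group contains $\iota$, and it contains $\Gamma$ with finite index.

For $\gamma$ in a subgroup of finite index of $\Gamma$, we therefore have
\[
R\circ(\gamma,\gamma)\circ R=(\iota^{-1}\gamma\iota,\ \iota\gamma\iota^{-1})\in\Gamma\times\Gamma .
\]
The two entries differ for some $\gamma$, since $\iota^2$ cannot centralize a cocompact group. Consequently
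\[
N=\{\gamma\in\Gamma:\ (\gamma,1)\text{ preserves }a^2dx\,dy\}
\]
is non-trivial. It is normal in $\Gamma$, hence non-abelian. Moreover $N\times N$ preserves $a^2dx\,dy$.

Pulling back \eqref{e:lax} by an element of $N\times N$ changes it by a diagonal gauge transformation. So the pull-back of $F$ is a constant matrix times $F$ times a diagonal matrix. The constant matrices define homomorphisms $\rho_\zeta:N\times N\to PGL_2(\c)$, holomorphic in $\zeta$.

Let $1\ne\gamma\in N$ and choose $x_1$ with $q(x_1)\neq0$. Choose $y_0$ so that $a(\cdot,y_0)$ has no zero or pole on the geodesic from $x_1$ to $\gamma x_1$. If $\rho_\zeta(\gamma,1)=1$, a solution of \eqref{e:hill} on $y=y_0$ that vanishes at $x_1$ also vanishes at $\gamma x_1$. By Lemma~\ref{l:wkb} this fails for some $\zeta$, hence for all but countably many. The same argument applies to $(1,\gamma)$.

Thus some $\rho_\zeta$ is injective on both $N\times1$ and $1\times N$. The non-abelian group $\rho_\zeta(N\times1)$ then centralizes an element of infinite order. This is impossible in $PGL_2(\c)$.
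\end{proof}

\section{Pairs with a common pole}

In this section $n\ne0$.

\begin{lemma}\label{l:exp}
Let $Z$ be a polar curve of $a$. Then $b$ has no pole along $Z$. If $b$ vanishes on $Z$ and $P^2\not\equiv\varrho$, then $q\,dx^2=\tilde q\,dy^2$ along $Z$.

If $b$ does not vanish on $Z$, there are adapted coordinates in which \eqref{e:pole} holds and $b|_Z=1$. In any such coordinates, write $q=\eta+\mu$ and $\tilde q=\eta-\mu$ on $Z$. Then $b=1+ct+\frac12Bt^2+b_3t^3+b_4t^4+\cdots$, where
\begin{equation}\label{e:coef}
\begin{gathered}
c=-k-\eta,\qquad B=1+k^2+2k\eta+\mu^2,\qquad 6A_1=2\mu'+2-B,\\
R_0=c^2+1-B,\qquad R_1=2(\mu'\eta-\eta'\mu),\\
6b_3=c''+(B+4)c-R_1,\qquad 12b_4=B''+\tfrac12B^2+2B+6c^2-2\mu'^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $P^2\equiv\varrho$, then $b$ vanishes on $Z$ and there is nothing to prove. So we may assume that $\alpha,\beta$ are meromorphic.

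Suppose $b$ had a pole along $Z$. By \eqref{e:pole}, $\alpha_y=\beta_x=b^2-a^2$ would have none, so $\alpha$ and $\beta$ would have none. But $\alpha\beta=2(1\pm k)t^{-2}+\cdots$ and $k\ne\pm1$, a contradiction.

So $b=b_0+b_1t+\cdots$. Then $\alpha=t^{-1}+\alpha_0+\alpha_1t+\cdots$, and similarly for $\beta$. The lowest orders of \eqref{e:B} are
\begin{gather*}
b_1+b_0'=b_0\alpha_0-q,\qquad b_1-b_0'=b_0\beta_0-\tilde q,\\
\alpha_1-\alpha_0'=\beta_1+\beta_0'=b_0^2-2A_1,\\
\alpha_0+\beta_0=-2kb_0,\qquad \alpha_1+\beta_1+\alpha_0\beta_0=2A_1+b_0^2-2kb_1 .
\end{gather*}
If $b_0\equiv0$, then $q=\tilde q$ on $Z$.

Otherwise, the change $(x,y)\mapsto(\chi(x),-\chi(-y))$ divides $b_0$ by $d\chi/dx$, so we can arrange $b_0=1$. The relations above then give $b_1=-k-\eta$, $\alpha_0=-k+\mu$, $\beta_0=-k-\mu$ and the formula for $A_1$.

Since $q$ is a function of $\tau+t$ and $\tilde q$ is a function of $\tau-t$, we obtain $R_0=\eta^2-\mu^2$, the stated $R_1$, and $R_2=\eta\eta''-\mu\mu''-\eta'^2+\mu'^2$. With $b_2$ the coefficient of $t^2$, the orders $t^0,t^1,t^2$ of \eqref{e:S} for $b$ are
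\begin{gather*}
2b_2=1+c^2-R_0,\qquad 6b_3=c''+2cb_2+4c-R_1,\\
12b_4=b_2''+cc''-c'^2+2b_2^2+4b_2+6c^2-R_2 .
\end{gather*}
These give the rest of \eqref{e:coef}.
\end{proof}

We now take a second set of $H$-data on $\Sigma$, marked by a star, with $\Theta^*\not\equiv0$. As the metric is the same,
\begin{equation}\label{e:iso}
a+b=a^*+b^* .
\end{equation}
For any quantity $u$ we write $[u]=u-u^*$ and $\langle u\rangle=(u+u^*)/2$.

\begin{proposition}\label{p:pair}
If $P$ has a pole, then $\nu^2=\nu^{*2}$.
\end{proposition}

\begin{proof}
After changing the sign of the data if necessary, $a$ has a pole along a curve $Z$, and we can use coordinates with $b|_Z=1$. By \eqref{e:iso} and Lemma~\ref{l:exp}, exactly one of $a^*,b^*$ has a pole along $Z$. We may assume it is $a^*$. Then $a^*=t^{-1}+O(t)$ and $b^*|_Z=1$, so \eqref{e:coef} holds for both sets of data.

\medskip
\emph{Step 1: a linear system.} Put $f=[\eta]$, $g=[\mu]$ and $M=\langle\eta\rangle$. The orders $t$ and $t^2$ of \eqref{e:iso} give $[A_1]=f$ and $[B]=0$. That is,
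\begin{equation}\label{e:12}
g'=3f,\qquad \langle\mu\rangle g=-kf .
\end{equation}
Note also that $[c]=-f$, $[R_0]=[c^2]=-2\langle c\rangle f$ and $[\mu'^2]=6\langle\mu\rangle'f$. The order $t^4$ then gives
\begin{equation}\label{e:4}
[R_1]=2\bigl(\langle\mu\rangle'f+3fM-M'g-f'\langle\mu\rangle\bigr)=-18f\bigl(\langle\mu\rangle'+\langle c\rangle\bigr).
\end{equation}
The order $t^3$ is
\[
\tfrac1{10}\bigl(f''+14\langle A_1\rangle f+2\langle c\rangle f\bigr)=\tfrac16\bigl(f''+(B+4)f+[R_1]\bigr).
\]
By \eqref{e:coef} and \eqref{e:4}, this becomes
\begin{equation}\label{e:3}
2f''=f\bigl(104\langle\mu\rangle'+96\langle c\rangle-6-12B\bigr).
\end{equation}

Suppose $f\equiv0$. Then $[R_0]=[R_1]=0$. So $\log(\varrho/\varrho^*)$ solves the wave equation with zero Cauchy data, and $\varrho=\varrho^*$. Now $b$ and $b^*$ solve the same non-characteristic Cauchy problem. Hence $b=b^*$ and $\nu=\nu^*$, as required.

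It remains to show that $f\not\equiv0$ is impossible. In that case $g$ is not constant. Near a generic point of $Z$, use $\theta=\log g$ as a parameter, and put $w=g'/g$ and $Y=w^2$. Then $d/d\tau=w\,d/d\theta$, and \eqref{e:12} gives
\begin{gather*}
f=\frac{gw}3,\qquad \langle\mu\rangle=-\frac{kw}3,\qquad \langle\mu\rangle'=-\frac k6Y_\theta,\\
f'=\frac g3\Bigl(Y+\frac{Y_\theta}2\Bigr),\qquad \frac{2f''}f=Y_{\theta\theta}+3Y_\theta+2Y,\\
B=1+k^2+2kM+\frac{k^2Y}9+\frac{g^2}4 .
\end{gather*}
Equations \eqref{e:4} and \eqref{e:3} become
\begin{equation}\label{e:L1}
M_\theta+2M=-\tfrac k2Y_\theta+\tfrac k9Y-3k,
\end{equation}
\begin{equation}\label{e:L2}
\begin{split}
Y_{\theta\theta}+\bigl(3+\tfrac{52}3k\bigr)Y_\theta+\bigl(2+\tfrac43k^2\bigr)Y&+24(k+4)M\\
&=-3e^{2\theta}-6(2k^2+16k+3).
\end{split}
\end{equation}
Therefore $Y\not\equiv0$ and $M$ are exponential polynomials in $\theta$.

\medskip
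\emph{Step 2: continuation along the pole.} Let $\xi(x),\tilde\xi(y)$ be the local maps that send the adapted coordinates back to $D$. On $Z$ we have $x=-y=\tau/2$, so we may regard them as functions of $\theta$. We claim that they continue, as local biholomorphisms, along every polygonal path that avoids the zeros of $Y$.

Along such a path $\tau,\eta,\mu,c$ continue holomorphically, and $d\tau=d\theta/w\neq0$. The Cauchy--Kovalevskaya theorem gives a non-vanishing solution $\hat b$ of \eqref{e:S} near the continued curve $t=0$, with $\hat b=1$ and $\hat b_t=c$ on it. As long as $\xi$ and $\tilde\xi$ are defined,
\[
b\bigl(\xi(x),\tilde\xi(y)\bigr)^2\,\frac{d\xi}{dx}\,\frac{d\tilde\xi}{dy}=\hat b(x,y)^2,
\]
where $b$ is expressed in the coordinates of $D\times D$. At the first point where continuation might fail, fix a generic nearby $y$ at which $\tilde\xi$ is defined. The divisor of $b$ contains no line, so Lemma~\ref{l:cont} extends $\xi$. By symmetry it extends $\tilde\xi$, and the claim follows.

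The pull-backs of $q+q^*$ and $q-q^*$ by $\xi$, and of $\tilde q-\tilde q^*$ by $\tilde\xi$, are respectively
\begin{equation}\label{e:pull}
\frac{3M-kw}{6Y}\,d\theta^2,\qquad \frac{g(w+3)}{12Y}\,d\theta^2,\qquad \frac{g(w-3)}{12Y}\,d\theta^2 .
\end{equation}

\medskip
\emph{Step 3: genus at least two.} Choose a ray $\arg\theta=\vartheta$, with $|\vartheta|<\pi/2$, along which a single term $C\theta^je^{\sigma\theta}$ of $Y$ dominates. Far out, $Y$ has no zeros in a thin sector around this ray. So $\xi$ and $\tilde\xi$ map that part of the sector holomorphically into the disc.

The differentials $q,q^*$ are bounded in the hyperbolic metric. By the Schwarz lemma, the three coefficients in \eqref{e:pull} tend to zero along the ray. Adding the last two gives $g/w\to0$, that is, $Y/e^{2\theta}\to\infty$. The first then gives $M/Y\to0$.

If $k=0$, equations \eqref{e:L1} and \eqref{e:L2} give $Y=O(e^{2\theta})$, a contradiction. If $k\ne0$, we have $\Re(\sigma e^{i\vartheta})\ge2\cos\vartheta$, so $\sigma\neq2/9$ and $\sigma\ne-2$. Then \eqref{e:L1} gives
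\[
\frac MY\longrightarrow-\frac{k(\sigma-2/9)}{2(\sigma+2)}\ne0,
\]
again a contradiction.

\medskip
\emph{Step 4: genus one.} Here $q^*=\kappa q$ for a constant $\kappa$, and $\kappa\ne1$ because $f\not\equiv0$. Write $(1+\kappa)/(1-\kappa)=2(l+m)$, with $l$ real and $m$ imaginary. Then $M\pm\langle\mu\rangle=(l\pm m)(f\pm g)$. Hence
\[
M=g\,(lw/3+m),\qquad (k+mg)\,w=-3lg .
\]
If $k\neq0$, then $Y$ and $M$ are rational functions of $g$ that vanish at $g=0$. Since $d/d\theta=g\,d/dg$, equation \eqref{e:L1} at $g=0$ gives $k=0$, a contradiction.

So $k=0$. If $m\ne0$, then $Y$ is constant and $M$ is a multiple of $g$. This contradicts \eqref{e:L2}.

If $m=0$, then $l=0$ and $M=0$, and \eqref{e:L2} gives
\[
Y=-9-\tfrac14g^2+C_1g^{-1}+C_2g^{-2}.
\]
The polynomial $g^2(Y-9)$ is not a monomial, so $Y=9$ at some $g\ne0$. Continue to that point, where $w=\pm3$. There one of $\eta\pm\mu=g(w\pm3)/6$ vanishes. By Step 2, $q$ has a zero, which is impossible on a torus.
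\end{proof}

\section{Main Results}

\begin{theorem}\label{t:data}
Any two sets of $H$-data on a compact surface $\Sigma$ satisfy $\nu^2=\nu^{*2}$. If $\Sigma$ is not a torus, they coincide up to the change of sign of $\nu$ and $h$.
\end{theorem}

\begin{proof}
For spheres this follows from \cite[Theorem 1 and Corollary 1]{TU}, so let the genus be positive.

Suppose $\Theta\equiv0$. By \eqref{e:int}, $\nu^2\equiv n$, and then $\nu\equiv0$. So $h$ is harmonic with unit gradient, and $K=0$. Now \eqref{e:int} gives $\nu^*\equiv0$. The case $\Theta^*\equiv0$ is symmetric, so we assume that neither differential vanishes identically.

\medskip
\emph{Case $n\ne0$, genus at least two.} The divisor of $\varrho$ contains lines, and those of $a$ and $b$ do not. Hence $a^4\not\equiv\varrho$ and $P^2\not\equiv\varrho$. By Proposition~\ref{p:nopole}, $a$ has a polar curve. By Lemma~\ref{l:exp} and Proposition~\ref{p:straight}, $b$ does not vanish on it. So $P$ has a pole, and Proposition~\ref{p:pair} applies.

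\medskip
\emph{Case $n\ne0$, genus one.} If $P$ or $P^*$ has a pole, Proposition~\ref{p:pair} applies. Otherwise both are non-zero constants, by Proposition~\ref{p:nopole}. Since $P=\omega^2(n-\nu^2)$, we get
\[
n-\nu^2=C(n-\nu^{*2}),
\]
and neither side vanishes. By \eqref{e:int} both angle functions have zeros on $\Sigma$, so $n-\nu^2$ and $n-\nu^{*2}$ have the sign of $n$ and have maximum $n$. Hence $C=1$.

\medskip
\emph{Case $n=0$.} Now $a=\omega\nu$ has zeros on $\Sigma$ and its divisor contains no line. This rules out $a^4\equiv\varrho$ in every genus. So $a$ has a polar curve $Z$, and $a^2=t^{-2}+O(1)$ in adapted coordinates. By \eqref{e:nu}, both $\nu=a/\omega$ and $\nu^*=a^*/\omega$ solve
\begin{equation}\label{e:J}
\nu_{xy}=\bigl(4\omega^2\nu^2-2(\log\omega)_{xy}\bigr)\nu .
\end{equation}
Let $j$ be the order of $\omega$ along $Z$. The leading terms of \eqref{e:J} give $(j+1)(j+2)=4+2j$, so $j=1$ or $j=-2$.

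If $j=1$, then $h_{xy}=4\omega a$ has no pole along $Z$, and so neither do $h_x$ and $h_y$. But $h_xh_y=4\omega^2-4a^2$ has one. Therefore $j=-2$.

If $a^*$ had no pole along $Z$, the order $i$ of $\nu^*$ would satisfy $i(i-1)=-4$, which is impossible. So, after a change of sign, $a$ and $a^*$ have the same leading term. Subtract the two equations \eqref{e:J}. If $\nu-\nu^*\not\equiv0$, its order $i$ satisfies $i(i-1)=12-4=8$, which has no integer solution. Thus $\nu=\nu^*$.

\medskip
This proves the first assertion. By analyticity we may now assume $\nu=\nu^*$. Then $\Omega=(h-h^*)_z\,dz$ is holomorphic. If $\Omega\equiv0$, the data coincide by \eqref{e:data}.

Otherwise, away from the zeros of $\Omega$, take a conformal coordinate $z=z_1+iz_2$ with $z_1=h-h^*$. Since $|h_z|=|h^*_z|$, the function $h+h^*$ depends only on $z_2$. By \eqref{e:data} so do $W\nu$ and $W(1-\nu^2)$, and hence so does $W$. Thus $\partial/\partial z_1$ is a Killing field.

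This field would be unbounded near a zero of $\Omega$. But a Killing field on a punctured neighborhood stays bounded, because its $1$-jet solves a linear equation with smooth coefficients along each radial geodesic. So $\Omega$ has no zeros, and $\Sigma$ is a torus.
\end{proof}

\begin{theorem}\label{t:pmc}
Let $\Phi:\Sigma\to M^2(\epsilon)\times M^2(\epsilon)$ be a PMC-immersion of a compact connected orientable surface. Then $\bar K^\perp\equiv0$. Up to congruence, one of the following holds:
\begin{enumerate}[1.]
\item $\Phi$ is a CMC-immersion in a totally geodesic $\s^2\times\s^1$ or $\h^2\times\r$;
\item $\Sigma$ is a torus and $\Phi$ covers a product of two circles;
\item $\Sigma$ is a torus and $\Phi$ lifts to one of the examples of \cite[Proposition 4]{TU}, invariant under the rotations of the first factor about a point.
\end{enumerate}
In particular, only the first possibility occurs in genus at least two.
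\end{theorem}

\begin{proof}
Theorem~\ref{t:data} gives $\bar K^\perp\equiv0$. If the two sets of data coincide up to sign, we are in case 1, by \cite[Theorem 1]{TU}.

Otherwise $\Sigma$ is a torus. By \cite[Theorem 3]{TU}, a PMC-surface with $\bar K^\perp=0$ is locally a CMC-surface of $M^2(\epsilon)\times\r$, a product of curves of constant curvature, or an example of \cite[Proposition 4]{TU}. By analyticity this description holds on the whole universal cover. The image is compact, so in the second case the curves are circles, and in the third the invariance group consists of rotations.
\end{proof}

A non-orientable surface is handled by passing to its orientable double cover. Applying Theorem~\ref{t:data} to immersions of $\Sigma$ itself gives a rigidity result in dimension three.

\begin{corollary}
Let $\Sigma$ be a compact connected orientable Riemannian surface of genus different from one. Any two isometric immersions of $\Sigma$ in $M^2(\epsilon)\times\r$ with the same non-zero constant mean curvature are congruent.
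\end{corollary}

\begin{thebibliography}{99}

\bibitem{A} J. Acosta. The asymptotics of representations for cyclic opers. arXiv:1609.06343.

\bibitem{B} D. Berdinsky. On constant mean curvature surfaces in the Heisenberg group. arXiv:2501.08721.

\bibitem{D1} B. Daniel. Isometric immersions into $\s^n\times\r$ and $\h^n\times\r$ and applications to minimal surfaces. {\em Trans. Amer. Math. Soc.} {\bf 361} (2009) 6255--6282.

\bibitem{D2} B. Daniel. Minimal isometric immersions into $\s^2\times\r$ and $\h^2\times\r$. arXiv:1306.5952.

\bibitem{DDV} B. Daniel, I. Domingos and F. Vit\'orio. Constant mean curvature isometric immersions into $\s^2\times\r$ and $\h^2\times\r$ and related results. {\em Ann. Inst. Fourier} {\bf 73} (2023) 203--249.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu. Weierstrass type representation of harmonic maps into symmetric spaces. {\em Comm. Anal. Geom.} {\bf 6} (1998) 633--668.

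\bibitem{GMM} J.A. G\'alvez, A. Mart\'{\i}nez and P. Mira. The Bonnet problem for surfaces in homogeneous 3-manifolds. {\em Comm. Anal. Geom.} {\bf 16} (2008) 907--935.

\bibitem{K} K. Kenmotsu. Parallel mean curvature tori in $\c P^2$ and $\c H^2$. arXiv:1603.00905.

\bibitem{LTW} J. Loftin, A. Tamburelli and M. Wolf. Limits of cubic differentials and buildings. arXiv:2208.07532.

\bibitem{MTV} J.M. Manzano, F. Torralbo and J. Van der Veken. Parallel mean curvature surfaces in four-dimensional homogeneous spaces. arXiv:1701.03740.

\bibitem{SW} G. Segal and G. Wilson. Loop groups and equations of KdV type. {\em Publ. Math. IH\'ES} {\bf 61} (1985) 5--65.

\bibitem{SV} G. Stas and J. Van der Veken. Spheres with parallel mean curvature in $\s^2\times\h^2$. arXiv:2509.08581.

\bibitem{S} K. Strebel. {\em Quadratic Differentials.} Springer, Berlin (1984).

\bibitem{TU} F. Torralbo and F. Urbano. Surfaces with parallel mean curvature vector in $\s^2\times\s^2$ and $\h^2\times\h^2$. {\em Trans. Amer. Math. Soc.} {\bf 364} (2012) 785--813; arXiv:0807.1808.

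\bibitem{TU2} F. Torralbo and F. Urbano. Minimal surfaces in $\s^2\times\s^2$. arXiv:1301.1580.

\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale. The Painlev\'e property for partial differential equations. {\em J. Math. Phys.} {\bf 24} (1983) 522--526.

\end{thebibliography}
\end{document}
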